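\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}\ }

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Equivariant compactifications of $\C^n$ are rational}
\end{center}
\begin{center}
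Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compactification of a complex manifold $U$ is a compact complex
manifold $X$ which contains $U$ as the complement of an analytic
subset. We call it {\bf meromorphically homogeneous} if $U$ is a single
orbit of the group generated by the flows of the complete holomorphic
vector fields having at most poles at infinity. We prove that such an
$X$ is Moishezon whenever $\chi(U)\neq 0$. No K\"ahler assumption is
made, and the group may be infinite-dimensional. It follows that a
compact complex manifold on which a connected complex Lie group has an
open orbit of non-zero Euler characteristic is unirational, with big
anticanonical bundle. When the orbit is $\C^n$, the manifold is
rational, and in suitable coordinates the group acts by polynomial
automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of the analytic compactifications of $\C^n$ goes back to
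Problems 26 and 27 of Hirzebruch's list (\cite{Hi}). The coordinates of
$\C^n$ may have essential singularities along the boundary, so there is
no evident source of meromorphic functions on a compactification. The
first thing to decide is whether it is {\bf Moishezon}, that is,
whether it has $n$ algebraically independent meromorphic functions.
This is so for $n=2$, where all compactifications are rational
(\cite{Ko,Mo}). It is also so when the compactification is K\"ahler, or
when its boundary is a K\"ahler manifold (\cite{BM}). The survey
\cite{PS} describes the classical results.

A compactification is {\bf equivariant} if a transitive action of a
connected complex Lie group on $\C^n$ extends to it. The case of the
group of translations was studied by Gellhaus (\cite{Ge}) and, in the
algebraic category, by Hassett and Tschinkel (\cite{HT}). For open
orbits of commutative groups, Lescure gave a criterion for the
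compactification to be Moishezon (\cite{Le}). Many non-commutative
groups act transitively on $\C^n$, and their actions need not be
algebraic. Are the corresponding compactifications Moishezon? We know
of no answer in the literature. Symmetry alone is not enough: the group
$(\C^*)^4$ has equivariant compactifications which are not Moishezon
(Example \ref{ex:Serre}).

In this paper we answer the question for all groups. Every equivariant
compactification of $\C^n$ is rational, and the action is polynomial in
suitable coordinates (Corollary \ref{cor:Cn}).

The Moishezon property turns out to need much less. Let $X$ be a
compactification of any complex manifold $U$. Consider the complete
holomorphic vector fields on $U$ which are meromorphic on $X$, and
suppose that their flows generate a transitive group. This group can be
infinite-dimensional, and its elements need not extend to $X$, even
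meromorphically. We prove that $X$ is Moishezon as soon as the Euler
characteristic of $U$ is non-zero (Theorem \ref{thm:main}).

For holomorphic actions of Lie groups on $X$, we obtain in addition that
$-K_X$ is big and that $X$ is unirational (Theorem \ref{thm:orbit}). When
$U=X$, this is part of the classical theory of compact homogeneous
manifolds with non-zero Euler characteristic (\cite{Wa,BR}). For almost
homogeneous manifolds already known to be in Fujiki's class
$\mathcal C$, the bigness of $-K_X$ was studied by Fu and Zhang
(\cite{FZ}). Compactifications of $\C^n$ without a transitive family of
symmetries are outside the scope of this paper.

The proof uses the foliation of $U$ defined by the plurianticanonical
sections with poles at infinity. It is modelled on the Tits fibration
(\cite{Ti,BR}; see \cite{HO} for open orbits) and on the theorem of
Grauert and Remmert that the algebraic reduction of a compact
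homogeneous manifold has parallelizable fibres (\cite{GR1}). A related
local homogeneity of the fibres of the algebraic reduction appears in
the work of Dumitrescu (\cite{Du}). In Proposition \ref{prop:leaves} we
show that each leaf is a quotient of a finite-dimensional Lie group by
a discrete subgroup, although no finite-dimensional group is assumed to
act on $U$. If $\chi(U)\neq 0$, the leaf has to be a simply connected
solvable group (Lemma \ref{lem:euler}). An additive character of this
group has only poles at infinity, and it extends to a ratio of
plurianticanonical sections. Such ratios are constant on the leaves, so
the leaves are points. Rationality is then obtained by passing to the
Zariski closure of the acting group.

\section{Preliminaries}

All manifolds are connected. A holomorphic vector field is
{\bf complete} if its flow is defined for all complex times.

\subsection{Compactifications}

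\begin{definition}
A {\bf compactification} of a complex manifold $U$ is a compact complex
manifold $X\supset U$ such that $D=X\setminus U$ is a nowhere dense
closed analytic subset. A holomorphic tensor on $U$ is {\bf meromorphic
at infinity} if it extends to a meromorphic tensor on $X$.
\end{definition}

A modification of $X$ which is an isomorphism over $U$ changes neither
this notion nor the field of meromorphic functions. By Hironaka's
theorems, we can use such modifications to turn $D$ into a divisor, and
to make holomorphic any meromorphic map $X\dashrightarrow\PP^N$ which is
holomorphic on $U$.

\begin{definition}\label{def:hom}
Let $\g$ be the Lie algebra of all holomorphic vector fields on $U$
which are meromorphic at infinity. Let $\Gamma$ be the group of
biholomorphisms of $U$ generated by the flows of the complete elements
of $\g$. The compactification is {\bf meromorphically homogeneous} if
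$\Gamma$ acts transitively on $U$.
\end{definition}

\begin{example}\label{ex:orbit}
Let a connected complex Lie group act holomorphically on a compact
complex manifold $X$, with an open orbit $U$. The fundamental vector
fields fail to span $TX$ along a proper analytic subset. Its complement
is connected and is a union of open orbits, hence it is $U$. Thus $X$ is
a meromorphically homogeneous compactification of $U$. We call such a
compactification {\bf equivariant}.
\end{example}

\begin{example}\label{ex:Serre}
The following construction is due to Serre. Let $T=\C^2/\Lambda$ be a
non-algebraic complex torus. The linear map $\Lambda\otimes\C\to\C^2$
makes $U=(\Lambda\otimes\C)/\Lambda\cong(\C^*)^4$ a principal
$\C^2$-bundle over $T$. The associated $\PP^2$-bundle is an equivariant
compactification of $U$. It maps onto $T$, so it is not Moishezon. Here
$U$ is Stein and $\chi(U)=0$.
\end{example}

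\subsection{Finiteness theorems}

We use two Noetherian properties (see \cite{GR2}). The closed analytic
subsets of a compact complex space satisfy the descending chain
condition. A subsheaf of a coherent sheaf is coherent if every point has
a neighbourhood over which the subsheaf is generated by some family of
sections, finite or not.

A Zariski open subset of a compact complex space has finite Betti
numbers. If it is smooth, its Euler characteristic $\chi$ equals its
Euler characteristic with compact supports, by Poincar\'e duality. The
next statement is a special case of the Fubini theorem for constructible
functions (\cite[Section 9.7]{KS}).

\begin{theorem}\label{thm:fubini}
Let $q:X\to Y$ be a holomorphic map of compact complex spaces, and
$U\subset X$ a Zariski open subset. If $q^{-1}(y)\cap U$ has zero Euler
characteristic with compact supports for every $y$, then so does $U$.
\end{theorem}

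We also need the following consequence of Grauert's coherence and base
change theorems (\cite[Chapter 10]{GR2}) and of Serre's theorem on
global generation.

\begin{theorem}\label{thm:grauert}
Let $q:X\to Y\subset\PP^N$ be a holomorphic map from a compact complex
manifold onto a projective variety, and $E$ a line bundle on $X$. For
all $y$ in a dense Zariski open subset of $Y$ and all large $j$, the
restriction map
\[
H^0(X,E\otimes q^*\calo(j))\longrightarrow H^0(q^{-1}(y),E)
\]
is surjective. Here $\calo(j)$ is trivialized at the point $y$.
\end{theorem}

\subsection{Flows and invariant subsheaves}

\begin{lemma}\label{lem:flow}
Let $\xi$ be a complete holomorphic vector field on $U$, with flow
$\varphi_t$. Let $\mathcal F$ be a coherent subsheaf of a tensor bundle,
with $\Lie_\xi\mathcal F\subset\mathcal F$. Then
$\varphi_t^*\mathcal F=\mathcal F$ for all $t$.
\end{lemma}

\begin{proof}
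Let $s$ be a column of local generators of $\mathcal F$, and write
$\Lie_\xi s=As$ with $A$ a holomorphic matrix. Then
$\partial_t(\varphi_t^*s)=(A\circ\varphi_t)\,\varphi_t^*s$. For small
$t$, this linear equation gives $\varphi_t^*s=M_ts$ on a smaller open
set, with $M_t$ holomorphic and invertible. An arbitrary $t$ is reached
in finitely many such steps along an orbit.
\end{proof}

\begin{lemma}\label{lem:span}
Let $X$ be a meromorphically homogeneous compactification of $U$. Let
$\mathcal V$ be the set of the vector fields $\gamma_*\xi$, where
$\gamma\in\Gamma$ and $\xi\in\g$ is complete. Then each of $\mathcal V$
and $\g$ spans the tangent space at every point of $U$.
\end{lemma}

\begin{proof}
The span of $\mathcal V$ is $\Gamma$-invariant, so it is a subbundle of
$TU$. The flows of the elements of $\mathcal V$ lie in $\Gamma$ and
preserve this subbundle, which is therefore involutive. Each orbit of
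$\Gamma$ lies in one of its leaves. Since $\Gamma$ is transitive, the
subbundle is $TU$.

The subsheaf of $TU$ generated by $\g$ is coherent, and it is
$\Gamma$-invariant by Lemma \ref{lem:flow}. Hence it contains
$\mathcal V$.
\end{proof}

\section{The anticanonical foliation}

In this section, $X$ is a meromorphically homogeneous compactification
of $U$, of dimension $n$. Our aim is Proposition \ref{prop:leaves}.

\subsection{Construction of the foliation}

Let $R_m$ be the space of holomorphic sections of $K_U^{-m}$ which are
meromorphic at infinity. The ring $\bigoplus_{m\geq 0}R_m$ is preserved
by the Lie derivatives along $\g$. The space $R_1$ contains the products
$\xi_1\wedge\dots\wedge\xi_n$ with $\xi_i\in\g$, so it has no base
points on $U$ by Lemma \ref{lem:span}.

For $s_0\in R_1$, consider the following algebra of holomorphic
functions on the open set $\{s_0\neq 0\}$:
\[
A(s_0)=\{s/s_0^m \ :\ s\in R_m,\ m\geq 0\}.
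\]
It is preserved by every $\xi\in\g$, because
\begin{equation}\label{eq:stable}
\xi(s/s_0^m)=\frac{s_0\Lie_\xi s-m\,s\Lie_\xi s_0}{s_0^{m+1}}.
\end{equation}
The differentials of the elements of $A(s_0)$ generate a coherent
subsheaf of $\Omega^1$ over $\{s_0\neq0\}$. These subsheaves agree on
the overlaps, and define a coherent subsheaf
$\mathcal N\subset\Omega^1_U$.

By \eqref{eq:stable} and Lemma \ref{lem:flow}, $\mathcal N$ is
$\Gamma$-invariant. Then $\Omega^1_U/\mathcal N$ has fibres of constant
dimension, so $\mathcal N$ is a subbundle. It is generated by closed
forms, hence its annihilator is integrable.

\begin{definition}
The annihilator $\Sigma\subset TU$ of $\mathcal N$ is called {\bf the
anticanonical foliation}. We denote the dimension of its leaves by $d$.
\end{definition}

\begin{remark}\label{rem:const}
The group $\Gamma$ permutes the leaves transitively, so all leaves are
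biholomorphic. The elements of $A(s_0)$ are locally constant along the
leaves. Therefore the zero set of a section $s\in R_m$ is open and
closed in each leaf: $s$ vanishes on a leaf either everywhere or
nowhere. In the second case, $s'/s$ is constant on this leaf for all
$s'\in R_m$.
\end{remark}

A non-zero finite-dimensional subspace $W\subset R_m$ defines a
meromorphic map $q_W:X\dashrightarrow\PP(W^*)$.

\begin{proposition}\label{prop:map}
There exist $m\geq1$ and $W\subset R_m$ without base points on $U$ such
that $q_W$ has rank $n-d$ at every point of $U$. The leaves of $\Sigma$
are the connected components of the fibres of $q_W|_U$.
\end{proposition}

\begin{proof}
Put $r=n-d$. Outside its base locus, $q_W|_U$ has rank at most $r$. For
$s_0,\dots,s_r\in W$, the local expression
\[
\sum_{i=0}^r(-1)^i s_i\,
ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_r
\]
defines a section of $\Omega^r_U\otimes K_U^{-m(r+1)}$ which is
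meromorphic at infinity. Let $Z_W\subset U$ be the common zero set of
these sections. It consists of the base points of $W$ and of the points
where $q_W$ has rank less than $r$. It is the trace on $U$ of an
analytic subset of $X$, so these sets satisfy the descending chain
condition.

In the same way, some finite-dimensional $W_0\subset R_1$ has no base
points on $U$. Given $x\in U$, choose $s_0\in R_1$ with $s_0(x)\neq 0$,
and $r$ functions $s_i/s_0^m\in A(s_0)$ whose differentials are
independent at $x$. The span $W$ of $W_0^m,s_0^m,s_1,\dots,s_r$ has no
base points on $U$, and $x\notin Z_W$. If $W$ and $W'$ have no base
points on $U$, then $Z_{WW'}\subset Z_W\cap Z_{W'}$. Hence a minimal
$Z_W$, among the spaces without base points, is empty. For this $W$ we
have $\ker dq_W=\Sigma$.
\end{proof}

\subsection{The leaves are parallelizable}

\begin{proposition}\label{prop:leaves}
Let $F$ be a leaf of $\Sigma$. Let $\fl$ be the Lie algebra of the
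vector fields $\xi|_F$, where $\xi\in\g$ is tangent to $F$. Then $\fl$
has dimension $d$, it spans $TF$ everywhere, and all its elements are
complete. Consequently $F=L/\Lambda$, where $L$ is a simply connected
complex Lie group whose fundamental fields form $\fl$, and
$\Lambda\subset L$ is discrete.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:}
Let $\xi_1,\dots,\xi_n\in\g$ be independent at a point $x\in F$, and put
$s_0=\xi_1\wedge\dots\wedge\xi_n$. By Remark \ref{rem:const}, $s_0$ has
no zeros on $F$, so these fields form a frame of $TU$ along all of $F$.
By Cramer's rule, any $\eta\in\g$ can be written as
$\eta=\sum f_i\xi_i$ with $f_i\in A(s_0)$.

Call a local holomorphic vector field on $U$ {\bf parallel} if its
coefficients in a frame taken from $\g$ are locally constant along the
leaves. By the previous paragraph, this does not depend on the frame,
and the elements of $\g$ are parallel. If two parallel fields on $U$
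agree at one point of $F$, they agree along $F$.

Suppose that $\eta\in\g$ is tangent to $F$ at $x$. For $f\in A(s_0)$,
the function $\eta(f)$ belongs to $A(s_0)$ and vanishes at $x$. Thus it
vanishes on $F$, and $\eta$ is tangent to $F$ everywhere. It follows
that the evaluation map $\fl\to T_xF$ is an isomorphism, for every
$x\in F$.

\step{2}
We show that $\Gamma$ takes parallel fields to parallel fields. Let
$\varphi_t$ be the flow of a complete field $\xi\in\g$. It preserves
$\Sigma$. In a local frame $\xi_1,\dots,\xi_n\in\g$, write
\[
[\xi,\xi_i]=\sum_j c_{ij}\xi_j,\qquad
\varphi_t^*\xi_i=\sum_j a_{ij}(t)\,\xi_j .
\]
The matrix $a$ satisfies $\partial_ta=(c\circ\varphi_t)\,a$, and $a(0)$
is the identity. The entries of $c\circ\varphi_t$ are locally constant
along the leaves, hence so are those of $a(t)$. This proves the claim
for small $t$, and for all $t$ by composition. In particular, the
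elements of the set $\mathcal V$ of Lemma \ref{lem:span} are parallel.

\step{3}
Choose $\eta_1,\dots,\eta_n\in\mathcal V$ which are independent at
$x\in F$. For $t\in\C^n$, put
\[
g_i=\exp(t_i\eta_i),\qquad g(t)=g_1\circ\dots\circ g_n\in\Gamma .
\]
For all $y\in U$ we have
\begin{equation}\label{eq:velocity}
\frac{\partial}{\partial t_i}\,g(t)(y)=
\big((g_1\circ\dots\circ g_{i-1})_*\eta_i\big)\big(g(t)(y)\big),
\end{equation}
and the vector field on the right is parallel by Step 2.

Let $\zeta\in\fl$, and let $c(\tau)$ be its integral curve with
$c(0)=x$. The map $t\mapsto g(t)(x)$ is biholomorphic near $0$. Hence
there is a holomorphic curve $t(\tau)$, defined for
$|\tau|<\varepsilon$, with $t(0)=0$ and $g(t(\tau))(x)=c(\tau)$. Put
$h_\tau=g(t(\tau))$. This map permutes the leaves and takes $x$ into
$F$, so it preserves $F$.

By \eqref{eq:velocity}, we have
$\partial_\tau h_\tau=\Theta_\tau\circ h_\tau$ for a parallel field
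$\Theta_\tau$ on $U$. At the point $c(\tau)$ this field equals
$c'(\tau)=\zeta(c(\tau))$. By Step 1, $\Theta_\tau|_F=\zeta$. Therefore,
for {\em every} $y\in F$, the curve $\tau\mapsto h_\tau(y)$ is an
integral curve of $\zeta$ on the disc $|\tau|<\varepsilon$. Since
$\varepsilon$ does not depend on $y$, the field $\zeta$ is complete.

A finite-dimensional Lie algebra of complete vector fields integrates to
an action of a simply connected Lie group (\cite{Pa}). By Step 1, this
action has open orbits and discrete stabilizers. As $F$ is connected, it
is a single orbit.
\end{proof}

\section{Euler characteristics of parallelizable manifolds}

The next lemma is the source of the meromorphic functions constructed in
Section \ref{sec:main}. It relies on the following theorem of Mostow.

\begin{theorem}[{see \cite[Chapters III and IV]{Ra}}]\label{thm:poly}
A discrete subgroup of a simply connected solvable Lie group is
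polycyclic.
\end{theorem}

\begin{lemma}\label{lem:euler}
Let $L$ be a simply connected complex Lie group, and $\Lambda\subset L$
a discrete subgroup. Assume that $F=L/\Lambda$ has finite Betti numbers
and that $\chi(F)\neq 0$. Then $L$ is solvable and $\Lambda$ is trivial.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:}
If $L$ is not solvable, a Levi subgroup of $L$ contains a circle $S$.
This circle acts on $F$ with finite stabilizers. Let $H^*_b$ be the
cohomology of the complex of $S$-basic forms, which vanishes in high
degrees. The $S$-invariant forms compute $H^*(F,\R)$, and contraction
with the generator of $S$ gives the Gysin sequence
\[
\dots\to H_b^{k-2}\to H_b^k\to H^k(F,\R)\to H_b^{k-1}\to H_b^{k+1}
\to\dots
\]
By induction on $k$, each $H^k_b$ is finite-dimensional. Taking the
alternating sum of the dimensions, we obtain $\chi(F)=0$, a
contradiction.

\step{2}
Thus $L$ is solvable. It is then contractible, and $F$ is a
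$K(\Lambda,1)$. Suppose that $\Lambda\neq 1$. The successive quotients
of the derived series of $L$ are vector groups. Take the last term
$L^{(i)}$ which contains $\Lambda$. The image of $\Lambda$ in
$L^{(i)}/L^{(i+1)}$ is non-trivial and torsion-free, and it is finitely
generated by Theorem \ref{thm:poly}. Hence $\Lambda$ maps onto $\Z$.

The kernel $\Lambda'$ of this map is polycyclic and torsion-free, so
$H^*(\Lambda',\R)$ is finite-dimensional. The Wang sequence
\[
\dots\to H^k(\Lambda,\R)\to H^k(\Lambda',\R)\to H^k(\Lambda',\R)
\to H^{k+1}(\Lambda,\R)\to\dots
\]
again gives $\chi(F)=0$, a contradiction.
\end{proof}

\section{Meromorphic functions on homogeneous compactifications}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a meromorphically homogeneous compactification of a complex
manifold $U$ with $\chi(U)\neq0$. Then the leaves of the anticanonical
foliation are points, and $X$ is Moishezon.
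\end{theorem}

\begin{proof}
\noindent{\bf Step 1:}
Choose $W\subset R_m$ as in Proposition \ref{prop:map}. After a
modification over $D$, we may assume that $D$ is a divisor and that
$q=q_W$ is holomorphic on $X$. Its image $Y$ is a projective variety of
dimension $n-d$. It suffices to prove that $d=0$.

Each set $q^{-1}(y)\cap U$ is Zariski open in a compact complex space.
Hence it is a finite disjoint union of leaves, and the leaves have
finite Betti numbers. All leaves are biholomorphic. If they had zero
Euler characteristic, Theorem \ref{thm:fubini} would give $\chi(U)=0$.
Thus $\chi(F)\neq0$ for every leaf $F$. By Proposition
\ref{prop:leaves} and Lemma \ref{lem:euler}, $F$ can be identified with
a simply connected solvable group $L$.

Assume that $d>0$. Then there is a non-zero holomorphic homomorphism
$L\to\C$. In other words, every leaf $F$ carries a non-constant
holomorphic function $h$ such that $\zeta(h)$ is constant for each
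$\zeta\in\fl$.

\step{2}
We choose a smooth point $y\in Y$ such that:
\begin{description}
\item[(i)] $q$ is a submersion along $q^{-1}(y)$, and no component of
this fibre lies in $D$;
\item[(ii)] the conclusion of Theorem \ref{thm:grauert} holds at $y$ for
each of the line bundles $E_k=K_X^{-1}(kD)$, $k\geq0$.
\end{description}
These conditions exclude only countably many proper subvarieties of $Y$.
Let $Z$ be a connected component of $q^{-1}(y)$. It is a compact
manifold, and $F=Z\setminus D$ is a leaf. Let $h$ be the function on $F$
found in Step 1.

We claim that $h$ is meromorphic on $Z$. A basis $\zeta_1,\dots,\zeta_d$
of $\fl$ is a frame of $TF$ which consists of restrictions of elements
of $\g$. These fields are meromorphic on $Z$, and so is the dual
coframe. Since the functions $\zeta_i(h)$ are constant, $dh$ is
meromorphic on $Z$.

Near a smooth point of the reduced divisor $D\cap Z$, take coordinates
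in which this divisor is $\{z_1=0\}$, and expand
$h=\sum_{j\in\Z}a_j(z_2,\dots,z_d)z_1^j$. The derivative
$\partial h/\partial z_1$ has a pole of bounded order, so $a_j=0$ for
$j$ below a fixed bound. The divisor has finitely many components.
Hence, for large $k$, the function $h$ is a holomorphic section of
$\calo(kD)|_Z$ outside a subset of codimension at least two. By Hartogs'
theorem it is a holomorphic section on all of $Z$.

\step{3}
Choose $s_0\in R_1$ without zeros on $F$. For large $k$, both $s_0|_Z$
and $h\,s_0|_Z$ are holomorphic sections of $E_k|_Z$. Extend them by
zero to the other components of $q^{-1}(y)$. By (ii), they are the
restrictions of two sections
\[
\sigma_0,\sigma_1\in H^0(X,E_k\otimes q^*\calo(j)).
\]
Over $U$ there is an isomorphism $q^*\calo(1)\cong K_U^{-m}$ which takes
the homogeneous coordinates to a basis of $W$. This isomorphism is
meromorphic at infinity. Therefore $\sigma_0$ and $\sigma_1$ define
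elements of $R_{1+jm}$. By Remark \ref{rem:const}, their ratio is
constant on $F$. However, this ratio is $h$. The contradiction shows
that $d=0$.
\end{proof}

\begin{remark}
Example \ref{ex:Serre} shows that the assumption $\chi(U)\neq0$ cannot
be omitted, even for Stein $U$. It cannot be replaced by simple
connectedness either, because the Calabi--Eckmann manifolds are
homogeneous and not Moishezon.
\end{remark}

\section{An application: equivariant compactifications of $\C^n$}

Recall that a line bundle $E$ on a compact complex manifold $X$ is
{\bf big} if the sections of some positive power of $E$ define a map of
generic rank $\dim X$. In this case the sections of a suitable power
define a bimeromorphic map onto a projective variety
(\cite[Theorem 5.10]{Ue}).

\begin{theorem}\label{thm:orbit}
Let a connected complex Lie group $G$ act holomorphically on a compact
complex manifold $X$, with an open orbit $U$ such that $\chi(U)\neq0$.
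Then $-K_X$ is big. Moreover, there is a $G$-equivariant bimeromorphic
map from $X$ to a projective variety $Y\subset\PP^N$, where $G$ acts on
$\PP^N$ by projective transformations. It maps $U$ biholomorphically
onto an orbit of the Zariski closure $\mathcal G$ of the image of $G$ in
$\PGL(N+1,\C)$. In particular, $X$ is unirational.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1:}
Let $W_0\subset H^0(X,K_X^{-1})$ be spanned by the wedge products of $n$
fundamental vector fields. Its common zero set is $D=X\setminus U$
(Example \ref{ex:orbit}). By Theorem \ref{thm:main} and Proposition
\ref{prop:map}, some $W\subset R_m$ defines a map of rank $n$ on $U$.
The elements of $W$ are meromorphic on $X$ and holomorphic outside $D$.
By the Nullstellensatz, $W\cdot W_0^k\subset H^0(X,K_X^{-m-k})$ for
large $k$. Hence $-K_X$ is big.

\step{2}
Choose $M$ such that $H^0(X,K_X^{-M})$ defines a bimeromorphic map
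$q:X\dashrightarrow Y\subset\PP^N$. The group $G$ acts linearly on this
finite-dimensional space, and $q$ is equivariant. Since $U$ is an orbit,
$q$ is holomorphic on $U$, has rank $n$ everywhere on $U$, and all
fibres of $U\to q(U)$ have the same cardinality. As $q$ is generically
injective, it is injective on $U$.

The points of $Y$ whose $G$-orbit has dimension $n$ form a Zariski open
subset $B$, because the fundamental vector fields on $\PP^N$ are
algebraic. The singular locus of $Y$ is invariant and has dimension less
than $n$, so it does not meet $B$. Then $B$ is a connected manifold and
a union of open orbits. This gives $B=q(U)$.

\step{3}
The projective transformations which preserve both $Y$ and
$Y\setminus B$ form an algebraic group. It contains the image of $G$,
hence it contains $\mathcal G$. Therefore $B=\mathcal G/\mathcal H$,
where $\mathcal H$ is an algebraic subgroup of the connected linear
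algebraic group $\mathcal G$. The variety $\mathcal G$ is rational, so
$Y$ and $X$ are unirational.
\end{proof}

\begin{corollary}\label{cor:Cn}
Let $X$ be an equivariant compactification of $\C^n$, or of any
contractible complex manifold $U$ of dimension $n$, under a connected
complex Lie group $G$. Then there is a biholomorphism $U\to\C^n$ which
extends to a bimeromorphic map $X\dashrightarrow\PP^n$. In these
coordinates $G$ acts by polynomial automorphisms of bounded degree. In
particular, $X$ is a rational Moishezon manifold.
\end{corollary}

\begin{proof}
Since $\chi(U)=1$, Theorem \ref{thm:orbit} identifies $U$ with
$B=\mathcal G/\mathcal H$. Choose maximal compact subgroups
$K'\subset\mathcal H$ and $K\subset\mathcal G$ with $K'\subset K$. These
two inclusions of maximal compact subgroups are homotopy equivalences,
hence so is $K/K'\to B$. A contractible closed manifold is a point, so
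$K\subset\mathcal H$. Then $\mathcal H$ contains the Zariski closure of
$K$, which is a Levi subgroup of $\mathcal G$. It follows that the
unipotent radical of $\mathcal G$ acts transitively on $B$.

A homogeneous space of a complex unipotent group is isomorphic, as an
algebraic variety, to an affine space. The coordinates of this affine
space are rational functions on $Y$, hence meromorphic functions on $X$.
They define the required bimeromorphic map. Finally, $G$ acts through
the algebraic action of $\mathcal G$ on the affine space, and such an
action is given by polynomials of bounded degree.
\end{proof}

{\small
\begin{thebibliography}{GR2}

\bibitem[BR]{BR} A. Borel, R. Remmert, {\em \"Uber kompakte homogene
K\"ahlersche Mannigfaltigkeiten}, Math. Ann. {\bf 145} (1962), 429--439.

\bibitem[BM]{BM} L. Brenton, J. Morrow, {\em Compactifications of
$\C^n$}, Trans. Amer. Math. Soc. {\bf 246} (1978), 139--153.

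\bibitem[Du]{Du} S. Dumitrescu, {\em Meromorphic almost rigid geometric
structures}, in: Geometry, rigidity, and group actions, Univ. Chicago
Press, 2011.

\bibitem[FZ]{FZ} B. Fu, D.-Q. Zhang, {\em A characterization of compact
complex tori via automorphism groups}, Math. Ann. {\bf 357} (2013),
961--968.

\bibitem[Ge]{Ge} C. Gellhaus, {\em \"Aquivariante Kompaktifizierungen
des $\C^n$}, Math. Z. {\bf 206} (1991), 211--217.

\bibitem[GR1]{GR1} H. Grauert, R. Remmert, {\em \"Uber kompakte homogene
komplexe Mannigfaltigkeiten}, Arch. Math. {\bf 13} (1962), 498--507.

\bibitem[GR2]{GR2} H. Grauert, R. Remmert, {\em Coherent analytic
sheaves}, Springer, 1984.

\bibitem[HT]{HT} B. Hassett, Yu. Tschinkel, {\em Geometry of equivariant
compactifications of ${\mathbb G}_a^n$}, Int. Math. Res. Not. (1999),
no. 22, 1211--1230.

\bibitem[Hi]{Hi} F. Hirzebruch, {\em Some problems on differentiable and
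complex manifolds}, Ann. of Math. {\bf 60} (1954), 213--236.

\bibitem[HO]{HO} A. Huckleberry, E. Oeljeklaus, {\em Classification
theorems for almost homogeneous spaces}, Institut \'Elie Cartan {\bf 9},
Nancy, 1984.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds},
Springer, 1990.

\bibitem[Ko]{Ko} K. Kodaira, {\em Holomorphic mappings of polydiscs into
compact complex manifolds}, J. Differential Geom. {\bf 6} (1971),
33--46.

\bibitem[Le]{Le} F. Lescure, {\em Sur les compactifications
\'equivariantes des groupes commutatifs}, Ann. Inst. Fourier {\bf 38}
(1988), no. 4, 93--120.

\bibitem[Mo]{Mo} J. Morrow, {\em Minimal normal compactifications of
$\C^2$}, Rice Univ. Studies {\bf 59} (1973), 97--112.

\bibitem[Pa]{Pa} R. Palais, {\em A global formulation of the Lie theory
of transformation groups}, Mem. Amer. Math. Soc. {\bf 22} (1957).

\bibitem[PS]{PS} Th. Peternell, M. Schneider, {\em Compactifications of
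$\C^n$: a survey}, Proc. Sympos. Pure Math. {\bf 52}, Part 2, Amer.
Math. Soc., 1991.

\bibitem[Ra]{Ra} M. S. Raghunathan, {\em Discrete subgroups of Lie
groups}, Springer, 1972.

\bibitem[Ti]{Ti} J. Tits, {\em Espaces homog\`enes complexes compacts},
Comment. Math. Helv. {\bf 37} (1962), 111--120.

\bibitem[Ue]{Ue} K. Ueno, {\em Classification theory of algebraic
varieties and compact complex spaces}, Lecture Notes in Math. {\bf 439},
Springer, 1975.

\bibitem[Wa]{Wa} H.-C. Wang, {\em Closed manifolds with homogeneous
complex structure}, Amer. J. Math. {\bf 76} (1954), 1--32.

\end{thebibliography}
}

\end{document}
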